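# Photoluminescence quenching and recovery in quantum wells under travelling and standing surface acoustic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive analytical laws, within the drift-diffusion model, for the photoluminescence (PL) and carrier transport in a quantum well driven by one or two intense surface acoustic waves. For long-lived carriers in a travelling wave, the quenched fraction of the PL equals a mobility-weighted drift velocity divided by the sound velocity, whatever the power, temperature or screening. For two counter-propagating waves, we obtain the diffusionless drift velocity at all amplitudes. Our main result describes the PL recovery near the standing wave at finite temperature. At high power $P$, the recovery peak is Gaussian in the power imbalance to within 8%, and its relative width scales as $P^{-3/8}$. Its height scales as $P^{-(1+2w)/8}(\ln P)^{-1/2}$, where $w=\mu_h/(\mu_e+\mu_h)$ is set by the electron and hole mobilities.

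## 1. Introduction

The piezoelectric field of a surface acoustic wave (SAW) can ionize the excitons in a quantum well and carry the electrons and holes away in separate stripes. Rocke et al. [1,2] showed that this quenches the PL, and that a second, counter-propagating wave restores the PL when the two powers are equal. Their explanation of the recovery was qualitative. Later work resolved the carrier motion in time and modelled it by numerical solution of drift-diffusion equations [3].

Analytical results exist for a single wave. Govorov et al. [4] treated the nonlinear drag of an electron plasma. Wanner et al. [5] gave the diffusionless velocity $v-\sqrt{v^2-\mu^2E^2}$, with capture at $\mu E=v$. A second wave has been studied for ballistic channels and used for signal processing [6]. To our knowledge, no formula has been given for the capture threshold of drifting carriers in two waves, or for the height, width and shape of the PL recovery. We derive these here, together with an exact relation between quenching and transport.

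Three earlier ideas enter the proofs. Theorem 1 uses van Roosbroeck's elimination of the field, and resembles Weinreich's relation between drag and sound attenuation [7]. Theorem 2 adapts the linearization and isomonodromic deformation developed for Josephson junctions [8]. The error function in Theorem 3 arises from the branch selection mechanism of Kondepudi and Nelson [9].

## 2. Theoretical results

We consider free, nondegenerate carriers with constant mobilities in a lateral field $E$:

$$
\begin{aligned}
\partial_tn+\partial_xj_e&=G-R_e,& j_e&=-\mu_e\Big(nE+\frac{k_BT}{e}\partial_xn\Big),\\
\partial_tp+\partial_xj_h&=G-R_h,& j_h&=\mu_h\Big(pE-\frac{k_BT}{e}\partial_xp\Big).
\end{aligned}\tag{1}
$$

The generation and loss rates $G,R_e,R_h$ are nonnegative. All quantities share the wavelength $\lambda_0=2\pi/k$ and frequency $f_0=v/\lambda_0$ of the SAW. Brackets denote the average over space and time, and $\langle n\rangle=\langle p\rangle=N$. We define

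$$
Q=\frac{\langle np\rangle}{N^2},\qquad \rho_{e,h}=\frac{\langle j_{e,h}\rangle}{Nv},\qquad w=\frac{\mu_h}{\mu_e+\mu_h},\qquad \tau=\frac N{\langle G\rangle}.\tag{2}
$$

The radiative rate is proportional to $np$, so $Q$ is the PL intensity relative to a uniform plasma of the same density. The $\rho_{e,h}$ are drift velocities in units of $v$, and $\tau$ is the carrier lifetime.

We begin with the quenching by one travelling wave.

**Theorem 1.** *If all quantities depend only on $x-vt$, then*

$$
\big|\,Q-1+w\rho_e+(1-w)\rho_h\,\big|\le\frac1{f_0\tau}.\tag{3}
$$

*The field is arbitrary and may include screening by the carriers or by a metal film.*

*Proof.* By (1), $\mu_hpj_e+\mu_enj_h$ is a multiple of $\partial_x(np)$. Hence

$$w\langle pj_e\rangle+(1-w)\langle nj_h\rangle=0.$$

Continuity gives $j_e=vn+Nv(\rho_e-1)+d_e$, where $\langle d_e\rangle=0$ and $\partial_xd_e=G-R_e$. The function $d_e$ has a zero, and $G$ and $R_e$ both integrate to $\lambda_0\langle G\rangle$ over a wavelength. Thus $|d_e|\le\lambda_0\langle G\rangle$. The same holds for holes. Inserting both currents and dividing by $N^2v$ gives (3). ∎

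For $\tau=\infty$, (3) is an identity. For an unscreened sinusoidal wave of amplitude $E_1$, put $a=\mu E_1/v$ and $D=\mu kk_BT/(ev)$. Stratonovich's formula for a tilted sinusoidal potential [10] gives, for each species,

$$
1-\rho=\frac{D\sinh(\pi/D)}{\pi\,|I_{i/D}(a/D)|^2},\tag{4}
$$

where $I_\nu$ is the modified Bessel function. Equations (3) and (4) give the whole quenching curve. It decays exponentially in $E_1$ at high power. As $T\to0$, it reaches zero when the slower species is captured.

We now add the second transducer and neglect screening. Let $\theta=kx$, measure time in units of $1/(2\pi f_0)$, and take $E=E_1\sin(\theta-t)+E_2\sin(\theta+t)$, with powers $P_i\propto E_i^2$. Put $b=\mu E_2/v$, $A=a+b$ and $B=a-b$. An electron obeys

$$
d\theta=f\,dt+\sqrt{2D}\,dW,\qquad f=-A\cos t\sin\theta+B\sin t\cos\theta,\tag{5}
$$

where $W$ is a Wiener process. For a hole, $\theta-\pi$ obeys the same equation with the hole parameters. Exchanging the two waves reverses $\rho$.

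**Theorem 2.** *Let $D=0$ and $a\ge b\ge0$. The long-time velocity of a trajectory of (5) is nondecreasing in $a$ and nonincreasing in $b$. It equals $\rho=\frac2\pi\arcsin\min(1,S)$, where*

$$
S=\sum_{q\ \mathrm{odd}}\Big(\frac B2\Big)^q\!\!\int\limits_{0<t_1<\dots<t_q<\pi}\!\!\sinh\!\big[A(\sin t_1-\sin t_2+\dots+\sin t_q)\big]\prod_{i=1}^q\sin t_i\,dt_i .\tag{6}
$$

*Moreover, for every $A$,*

$$
\Big|S-\frac\pi2BI_1(A)\Big|\le\frac\pi2BI_1(A)\,(\cosh B-1).\tag{7}
$$

*Proof.* Add a bias $c$, so that $f=c-a\sin(\theta-t)-b\sin(\theta+t)$. Starting from $c=0$, deform the parameters in an auxiliary variable $\kappa$:

$$
a'=-(1-c)a,\qquad b'=-(1+c)b,\qquad c'=a^2-b^2.\tag{8}
$$

With $g=a\cos(\theta-t)-b\cos(\theta+t)$, substitution gives $f_\kappa+gf_\theta=g_t+fg_\theta$. The flow $d\theta/d\kappa=g$ therefore maps trajectories to trajectories. It displaces them by a bounded amount, so it preserves $\rho$.

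If $a=b$, then $\rho=0$. Otherwise $a>b$ persists and $c$ increases. There are two cases.

- If $c$ reaches 1, then at those parameters $\theta-t$ cannot leave $[-\pi/2,\pi/2]$, because $a>b$. Hence $\rho=1$.
- If $c<1$ throughout, then $a$ decreases, $b\to0$ and $\int(a^2-b^2)\,d\kappa\le1$. Thus $a\to0$, and $|\rho-c|\le a+b$ gives $\rho=\lim c$.

In both cases $0\le\rho\le1$. In the variables $(a,-b,c)$, the Jacobian of (8) has nonnegative off-diagonal entries. The flow therefore preserves componentwise order, which proves the monotonicity.

Return to $c=0$. The polar angle of a solution of

$$
\dot{\mathbf y}=\frac12\begin{pmatrix}A\cos t&B\sin t\\B\sin t&-A\cos t\end{pmatrix}\mathbf y
$$

evolves as $\theta/2$. Let $M$ be the propagator from $0$ to $\pi$. Since $f(\theta+\pi,t+\pi)=f(\theta,t)$, the matrix "$M$ followed by a rotation through $-\pi/2$" has mean rotation angle $\pi(\rho-1)/2\in[-\pi/2,0]$. Its determinant is 1 and its half-trace is $S=(M_{21}-M_{12})/2$. Hence either $S\ge1$ and the angle vanishes, or $S=\sin(\pi\rho/2)$.

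Removing the diagonal part of the linear system leaves the off-diagonal entries $\frac B2\sin t\,e^{\pm A\sin t}$. The resulting Dyson series is (6), with first term $\frac\pi2BI_1(A)$.

The sequence $\sin t_i$ rises and then falls, so its alternating sum is at most its largest member in modulus. The modulus of the hyperbolic sine is therefore at most $\sum_i\sinh(A\sin t_i)$. This bounds the term of order $q$ by $\frac\pi2BI_1(A)B^{q-1}/(q-1)!$, and summation gives (7). ∎

For each $A>1$ there is thus a single capture threshold $B_c$. At large $A$,

$$B_c\sim\frac{2}{\pi I_1(A)}\sim\sqrt{8A/\pi}\;e^{-A}.$$

An exponentially small imbalance already produces transport at the full sound velocity. At high power the width of the crossover is therefore set by diffusion, which we now include.

We take constant uniform illumination and $R_e=n/\tau$, $R_h=p/\tau$, allowing $\tau=\infty$. This describes weak excitation, where the radiative channel does not deplete the carriers. For $j=e,h$, define

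$$
\sigma_j=\Big(\frac\pi{A_j}\Big)^{1/4}\sqrt{\frac{D_j}2},\qquad m_j=\Big(\frac\pi{A_j}\Big)^{1/4}\frac{B_j}{\sqrt{D_j}},\qquad \mathcal L=\ln\frac1{\sigma_e\sigma_h}.\tag{9}
$$

Note that $m_e=(\mu_e/\mu_h)^{1/4}m_h$.

**Theorem 3.** *Fix $\mu_e>\mu_h>0$, $T>0$, $\tau$, $k$ and $v$. Let $E_1+E_2\to\infty$ at fixed $m_h$. Then*

$$
\rho_j\to\operatorname{erf}(m_j/\sqrt2),\tag{10}
$$

$$
Q=(1+o(1))\,\frac{\Gamma(w)\,\sigma_e^{\,w}\sigma_h^{\,w-1}}{2\sqrt{\pi(A_e+A_h)\mathcal L}}\;H(m_e)\,e^{-m_h^2/2}.\tag{11}
$$

*Here $H(y)$ solves $H''+yH'=wH$ with $H(m_h)=1$ and $H'(m_h)=0$. It satisfies*

$$1\le H(m_e)\le(\mu_e/\mu_h)^{w/4}<1.08.$$

*Proof.* Put $s=t-\pi/2$, so that $f=A\sin s\sin\theta+B\cos s\cos\theta$. The periodic state is unique and inherits the symmetry $(\theta,s)\to(\theta+\pi,s+\pi)$. It suffices to average over $0\le s\le\pi$. At $s=0$ the electron well at $\theta=0$ turns into a barrier.

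We normalize densities to unit mass on the circle and write $\varphi$ for the standard normal density. Steps 1–5 concern one species. Let

$$\varepsilon=A^{-1/4},\qquad \ell=\ln(1/\varepsilon),\qquad u=s/\varepsilon^2.$$

Then $\varepsilon B$ and $\sigma/\varepsilon$ are constants. Constants $C$ are independent of $\varepsilon$.

*Step 1: localization.* For $0<\delta\le\varepsilon$, set $\eta=1+\delta^2$, $\Delta=\eta^2-1$ and

$$
V=\frac{\eta+\cos\theta}{\eta-\cos\theta},\qquad U=V^4,\qquad z=\frac{\sin^2\theta}{\Delta+\sin^2\theta}.
$$

The function $\psi=\ln V$ satisfies

$$
\psi'\sin\theta=-2\eta z,\qquad \psi'^2\le\frac{4\eta^2z}\Delta,\qquad \psi''=-\frac{2\eta}\Delta(1-z)(1-2z)\cos\theta .
$$

With $\mathcal G=f\partial_\theta+D\partial_\theta^2$ and $K=\delta^2A\sin s\ge0$, it follows that

$$
\delta^2\,\mathcal GU/U\le-8Kz+C\sqrt z-d\cos\theta,\qquad d=8D\eta\delta^2/\Delta\in[4D,8D].
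$$

The right side is always at most $C$. If $K$ exceeds a constant $K_0$, it is at most $-D$, except where $z<1/2$ and $\cos\theta<0$. There $U\le C\delta^8$. Hence

$$
\delta^2\,\mathcal GU\le-DU+C\delta^8\qquad(K\ge K_0).\tag{12}
$$

Take $\delta=\varepsilon$ unless stated otherwise. Then $K<K_0$ only within $O(\varepsilon^2)$ of $s=0$ and $s=\pi$. For a path starting at $\theta_0$ at time $s_0\in[0,\pi]$, Gronwall's inequality and the supermartingale maximal inequality give

$$
\mathbb E\,U(\theta(s))\le Ce^{-D(s-s_0)/\varepsilon^2}U(\theta_0)+C\varepsilon^8\qquad(s_0\le s\le\pi),\tag{13}
$$

$$
\mathbb P\big(\cos\theta(s)\ge0\text{ for some }s\in[s_0,\pi]\big)\le CU(\theta_0)+C\varepsilon^6.\tag{14}
$$

Since $U\le C\varepsilon^{-8}$, we have $\mathbb E\,U\le C\varepsilon^8$ after a time $s_1=C_1\varepsilon^2\ell$, from any starting point. We choose one $s_1$ for both species.

Call a carrier *old* if it was generated before $s=-2s_1$. Losses do not depend on position, so the normalized density of old carriers evolves by (5). Steps 3 and 4 concern this density. Because $V$ bounds a constant times the squared distance from the well centre, (13) and the symmetry give

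$$\mathbb E|\theta/\varepsilon|^8\le C\qquad(-s_1\le s\le0),$$

with $\theta$ taken in $(-\pi,\pi]$.

*Step 2: density bounds.* Suppose $|f_\theta|,|f_{\theta\theta}|\le L$ during a time $1/L$, with $L\ge1$. Use $X=\sqrt L\,\theta$ as coordinate and $Ls$ as time. Let $\nu$ be the density of $X$, and put $J=\|\nu_X\|_2^2$.

We have $\|\nu\|_2^2\le\|\nu\|_\infty\le1+\sqrt J$. Integration by parts in the Fokker–Planck equation then gives

$$\dot J\le C(1+J)-2D\|\nu_{XX}\|_2^2.$$

Splitting the Fourier series at wavenumber $\xi$ gives $J\le C\xi^3+\xi^{-2}\|\nu_{XX}\|_2^2$, so $\|\nu_{XX}\|_2^2\ge J^{5/3}/C$. Thus $J\le C$ after unit time for any initial density, and at all times for a uniform one. The density in $\theta$, with or without newly generated carriers, is therefore at most $C\sqrt L$. In particular,

$$
\|n\|_\infty,\ \|p\|_\infty\le C\sqrt\ell/\varepsilon\qquad(|s|\le2s_1).\tag{15}
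$$

At $s=0$ we may take $L=C\varepsilon^{-2}$. The density of $\theta/\varepsilon$ is then uniformly Hölder continuous with exponent $1/2$.

*Step 3: the packet at field reversal.* On each interval $-u_0\le u\le0$, the drift of $X=\theta/\varepsilon$ converges locally uniformly to $uX+\varepsilon B$. The limiting linear equation gives

$$
X(0)=e^{-u_0^2/2}X(-u_0)+\int_{-u_0}^0e^{-u^2/2}\big(\varepsilon B\,du+\sqrt{2D}\,dW_u\big).
$$

The moment bound of Step 1 removes the first term as $u_0\to\infty$. So $X(0)$ converges in law to a Gaussian with mean $\varepsilon B\sqrt{\pi/2}$ and variance $D\sqrt\pi$.

By Hölder continuity, a density value $\nu(X)$ forces a mass of at least $\nu(X)^3/C$ within unit distance of $X$. The eighth moment therefore gives $\nu(X)\le C(1+|X|)^{-8/3}$. Together with equicontinuity, this shows that the densities converge uniformly, even after multiplication by $1+X^2$.

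*Step 4: departure from the barrier.* Define

$$
\Lambda=A(1-\cos s),\quad r=\sigma e^\Lambda,\quad Y=\frac{\tan(\theta/2)}r,\quad \alpha=e^{-\Lambda},\quad \beta=\sigma^2e^\Lambda .
$$

In Stratonovich form, (5) becomes exactly

$$
dY=\frac{m\cos s}{\sqrt{2\pi}}(\alpha-\beta Y^2)\,du+\pi^{-1/4}(\alpha+\beta Y^2)\circ dW_u.\tag{16}
$$

Let $s^*=O(\varepsilon^2\sqrt\ell)$ be the time at which $\beta=1$. On $[0,s^*]$ we have $u/2\le d\Lambda/du\le u$. Hence $\int\alpha\,du\le C$ and $\int_0^u\beta\,du\le C\beta(u)$.

Use the circle coordinate $\chi=2\arctan Y$. The vector fields $\partial_Y$ and $Y^2\partial_Y$ become $(1\pm\cos\chi)\partial_\chi$. The Fokker–Planck equation in $\chi$ therefore has smooth coefficients of size $O(\alpha+\beta)$.

At $s=0$ we have $d\theta/d\chi\le C\varepsilon(1+X^2)$. By Step 3, the density in $\chi$ then converges uniformly to that of a Gaussian $Y$ with mean $m/2$ and variance $1/2$.

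If the $\beta$ terms in (16) are dropped, this Gaussian remains Gaussian. Its mean is $m+O(\alpha)+o(1)$, and its variance is $1+O(\alpha)+o(1)$ and at least $1/2$. As a density in $\chi$ it has bounded derivatives, so it solves the full equation up to a residual $O(\beta)$. The maximum principle now shows that the true density $g$ of $Y$ obeys

$$
(1+Y^2)\,|g(Y,s)-\varphi(Y-m)|\le C(\alpha+\beta)+o(1)\qquad(0\le s\le s^*).\tag{17}
$$

In particular $g\le C/(1+Y^2)$. At $s^*$, where $r=1/\sigma$, this gives $\mathbb E\min(1,V)\le C\varepsilon$. By (13) and Jensen's inequality, the later conditional mean of $V$ is at most $CV(\theta(s^*))+C\varepsilon^2$. Since $\cos^2(\theta/2)\le\min(1,CV)$,

$$
\mathbb E\cos^2(\theta/2)\le C\varepsilon\qquad(s^*\le s\le\pi).\tag{18}
$$

*Step 5: velocity.* Enclose each path between two auxiliary paths started at $\pm\pi$ and driven by the same noise. By (14), these stay within $\pi/2$ of $\pm\pi$, except with probability $O(\varepsilon^6)$. The drift is $O(\varepsilon^{-4})$, so the exceptional event contributes $o(1)$ to the mean displacement.

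For an old carrier, consider the time at which $r=\varepsilon^{-1/2}$. By (17), $Y$ is then asymptotically normal with mean $m$ and variance 1. The carrier lies at a distance of order $\varepsilon^{1/2}$ from an odd multiple of $\pi$. By (13), the auxiliary paths lie within $O(\varepsilon)$ of $\pm\pi$. With probability tending to one, the carrier is therefore near $\pi\operatorname{sign}Y$, and (13) and (14) keep it in that well. Its mean displacement tends to $\pi\operatorname{erf}(m/\sqrt2)$.

The fraction of carriers generated or lost during $|s|\le2s_1$ tends to zero. A carrier generated at fixed $s_0\in(0,\pi)$ and $\theta_0\ne0$ is carried to $\pi\operatorname{sign}\theta_0$ by a drift of order $A$, with probability tending to one. These displacements cancel on averaging over $\theta_0$. This proves (10).

*Step 6: overlap.* We have $Q=2\int_0^\pi\Omega\,ds$, where $\Omega=\int np\,d\theta$. The two species have values of $\varepsilon$ in a fixed ratio, so either may be used in estimates.

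For $2s_1\le s\le\pi-2s_1$, apply (12) with $\delta^2=2K_0/(A\sin s)$ over a preceding time $C\delta^2\ell$. During this time $\sin s$ changes by less than a factor 2. The fraction of each species outside the half circle around its well is then $O(\delta^2\ell)$, including new carriers. By Step 2 both densities are $O(1/\delta)$. Thus $\Omega\le C\delta\ell$, which integrates to $O(\varepsilon^2\ell)$.

For $s\ge\pi-2s_1$, the same argument with $\delta=\varepsilon$ and (15) gives $\Omega=o(1)$. For $s\le2s_1$, (15) shows that carriers which are not old contribute $o(1)$ to $\Omega$. Both errors integrate to $o(\varepsilon^2\ell)$.

It remains to treat old carriers on $[0,2s_1]$. Split $\Omega=\Omega_h+\Omega_e$ by inserting the weights $\sin^2(\theta/2)$ and $\cos^2(\theta/2)$. The hole coordinate is $Y'=-\cot(\theta/2)/r_h$. With $\zeta=r_er_h$, a change of variables gives

$$
\Omega_h=\frac{Z}{2r_h},\qquad Z=\int g_e(Y)\,g_h\Big(-\frac1{\zeta Y}\Big)\,dY.\tag{19}
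$$

The formula for $\Omega_e$ has the species exchanged.

Since $\mu_e>\mu_h$, we have $s_e^*<s_h^*$ and $r_h<r_e$. For $s\le s_e^*$, the bound $g_j\le C/(1+Y^2)$ gives $Z\le C\min(1,\zeta)$. For $s_e^*\le s\le s_h^*$, the same estimate holds because $g_h\le C$ and $\zeta\ge1$. Likewise, for $s\le s_e^*$,

$$\Omega_e\le C\min(1,\zeta)/r_e\le C\sqrt{r_h/r_e}\le C.$$

For $s_j^*\le s\le2s_1$, (15) and (18) give $\Omega_j\le C\sqrt\ell$. Altogether,

$$
Q=(1+o(1))\int_0^{s_h^*}\frac Z{r_h}\,ds+O(\varepsilon^2\ell^{3/2}).\tag{20}
$$

We change variable from $s$ to $\zeta$, using

$$
\frac1{r_h}=\sigma_e^w\sigma_h^{w-1}\zeta^{-w},\qquad ds=\frac{(1+o(1))\,d\zeta/\zeta}{\sqrt{2(A_e+A_h)(\mathcal L+\ln\zeta)}}.
$$

At fixed $\zeta$, both $\alpha_j$ tend to zero, $\beta_e=O(\varepsilon^{2w})$ and $\beta_h=O(\varepsilon^{2-2w})$. By (17), $g_j\to\varphi(\cdot-m_j)$.

The range $\ln\zeta<-\mathcal L/2$ has relative weight $O(\mathcal Le^{-(1-w)\mathcal L/2})$. On the rest, $\min(1,\zeta)\zeta^{-w-1}$ is an integrable majorant. Dominated convergence, followed by the substitution $Y'=-1/(\zeta Y)$ for $\zeta$, yields

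$$
Q\sim\frac{\sigma_e^w\sigma_h^{w-1}\,F}{\sqrt{2(A_e+A_h)\mathcal L}},\qquad F=\iint\limits_{YY'<0}|Y|^w|Y'|^{w-1}\varphi(Y-m_e)\varphi(Y'-m_h)\,dY\,dY'.\tag{21}
$$

This term is of order $\varepsilon^{1+2w}/\sqrt\ell$. It dominates the error in (20) because $w<1/2$.

*Step 7: line shape.* Let $\Phi(y)=\int_0^\infty Y^w\varphi(Y-y)\,dY$. Integration by parts gives $\Phi''+y\Phi'=w\Phi$ and

$$
wF=\Phi(m_e)\Phi'(-m_h)+\Phi(-m_e)\Phi'(m_h).
$$

As a function of $m_e$, $F$ solves the same differential equation, and its derivative vanishes at $m_e=m_h$. At that point $wF$ is a Wronskian, equal to $2\Phi(0)\Phi'(0)e^{-m_h^2/2}$. By the duplication formula for $\Gamma$, this is $w\Gamma(w)\varphi(m_h)$. Hence $F=\Gamma(w)\varphi(m_h)H(m_e)$, which gives (11).

If $m_h=0$, then $H(m_e)=1$. Otherwise take $m_h>0$, by symmetry. The function $h=H'/H$ obeys $h'=w-yh-h^2$ with $h(m_h)=0$. Therefore

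$$
0\le h(y)\le w\int_{m_h}^ye^{(\xi^2-y^2)/2}\,d\xi\qquad(y\ge m_h).
$$

Integrating, and using $\int_\xi^\infty e^{(\xi^2-y^2)/2}dy\le1/\xi$, gives $0\le\ln H(m_e)\le\frac w4\ln(\mu_e/\mu_h)$. This is below $0.07$, since $\ln x<0.28(1+x)$ for all $x>0$. ∎

Theorem 3 refines the picture of [1,2]. An intense standing wave leaves electrons and holes separated for almost the whole cycle. After each field reversal, every carrier moves half a wavelength to the left or right. The leading emission comes from electrons and holes that choose opposite directions, which is the condition $YY'<0$ in (21). The faster electrons arrive while the holes are still concentrated near their barrier, and this makes the exponent depend on the mobilities.

At equal powers, (11) gives

$$Q\propto P^{-(1+2w)/8}(\ln P)^{-1/2}.$$

This decay is slower than the $P^{-1/2}$ obtained by assuming instantaneous Boltzmann distributions. The Gaussian factor falls to $e^{-1/2}$ at

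$$
\frac{|P_1-P_2|}{P_1+P_2}\simeq\frac{2\sqrt{D_h}}{\pi^{1/4}A_h^{3/4}}\propto T^{1/2}\mu_h^{-1/4}P^{-3/8}.
$$

Within the model, the width of the peak thus determines the hole mobility, and the power dependence of its height determines the mobility ratio.

These are predictions of model (1), which omits exciton binding, traps, band-gap modulation and velocity saturation. Theorems 2 and 3 also omit screening. Because $\mathcal L$ grows only logarithmically, the approach to (11) may be slow. We have not fitted the data of [1,2]. In [2], one wave alone quenched only about half of the PL at the working point, so a test of (11) calls for higher power and weak excitation.
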